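\documentclass[11pt,twoside]{article}

\usepackage{a4wide}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\bpr}{\noindent {\em Proof. }}
\newcommand{\epr}{\hfill$\Box$\par}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\nk{\{0,1\}^n_k}
\def\one{{\bf 1}}
\def\ii{{\rm i}}
\def\eps{\varepsilon}
\def\NPPP{{\rm NP}^{\rm PP}}

\begin{document}

\title{\bf Hypergraphic Degree Sequences are Realized\\ by Majorities and are NP$^{\bf PP}$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\noindent
Identify the subsets of $[n]$ with their indicator vectors. A {\em hypergraph} is then a set
$H\subseteq\{0,1\}^n$, and it is a {\em $k$-hypergraph} if it lies in the set $\nk$ of vectors
with exactly $k$ ones. It {\em realizes} the sum $\sum H$ of its members, which is called its
{\em degree sequence}. The {\em degree sequence problem} takes as input $k$ and a vector
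$d\in\Z_+^n$, written in binary, and asks whether some $k$-hypergraph realizes $d$.
For graphs, Erd\H{o}s and Gallai \cite[1960]{EG} gave a criterion that can be tested in
polynomial time. Colbourn, Kocay, and Stinson \cite[1986]{CKS} asked about $k=3$, and
Deza, Levin, Meesum, and Onn \cite[2018]{DLMO}, see also \cite[2019]{DLMO2}, proved
NP-completeness for each fixed $k\geq3$.

When $k$ is not fixed, a realization may have exponentially many edges, and the complexity of
the problem has remained open. Bach, Eisenbrand, and Pinchasi \cite[2023]{BEP} proved that the
variant with edges of arbitrary sizes is NP-hard, and pointed out that it is not known to be in
NP or in coNP. Their dynamic program puts it in PSPACE, and the threshold circuits for unary
integer programs of Elberfeld, Jakoby, and Tantau \cite[2012]{EJT} can be scaled up to put it in
some level of the counting hierarchy. On the structural side, the vertices of the convex hull of
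the degree sequences are realized by {\em threshold hypergraphs}, those cut out by one linear
inequality; see Bhanu Murthy and Srinivasan \cite[2002]{MS}. Gopalan, Nisan, and Roughgarden
\cite[2015]{GNR} showed that membership in such a polytope is \#P-hard, for arbitrary edge sizes
and with the number of edges as an extra coordinate. But the polytope does not decide
realizability, since it contains lattice points that are not degree sequences, as found by Liu
\cite[2013]{Liu} and in \cite{BEP}.

We prove that {\em every} degree sequence is realized by the majority vote of polynomially many
threshold hypergraphs with small weights, and we use this to determine the complexity of the
problem. It is complete for $\NPPP={\rm NP}^{\#{\rm P}}$, the class of problems solvable in
nondeterministic polynomial time with an oracle that counts the satisfying assignments of Boolean
circuits. This class contains the polynomial hierarchy by Toda \cite[1991]{Tod}. So the problem
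is neither in NP nor in coNP, nor anywhere in that hierarchy, unless the hierarchy collapses.
Both results extend to bounded integer programs with exponentially many variables.

Two kinds of short descriptions were known before. If edges may be repeated, then polynomially
many distinct edges suffice, by the integer Carath\'eodory bound of Eisenbrand and Shmonin
\cite[2006]{ES}. If the degrees need only be matched approximately, then simple functions suffice,
by Trevisan, Tulsiani, and Vadhan \cite[2009]{TTV} and De, Diakonikolas, Feldman, and Servedio
\cite[2014]{DDFS}. In our first theorem the edges are distinct and the degrees are exact.

\vskip.2cm
\noindent{\bf Theorem 1:}
Let $n\geq2$ and $1\leq k\leq n$, and let $S\subseteq\{0,1\}^n$ be any set of vectors with at most
$k$ ones each. For every $H\subseteq S$ there is a list of $m=O(k^5n^2\log^3n)$ inequalities
$wx\geq b$, in which all $w_i$ and $b$ are integers of absolute value $O(k^3n\log n)$, such that
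$$G\ :=\ \{x\in S: x\mbox{ satisfies more than half of the inequalities}\}$$
has the same degree sequence as $H$.

\vskip.2cm
We will show that the lexicographically first realization has this form. The proof studies a random
subset sum by Fourier inversion, a tool used for the existence of designs by Kuperberg, Lovett,
and Peled \cite[2017]{KLP}. Here $S$ is arbitrary and no local limit theorem is available, so we
control only the argument of the characteristic function. The last step of the proof is the
standard passage from correlation to majority of Freund \cite[1995]{Fre} and Goldmann,
H{\aa}stad, and Razborov \cite[1992]{GHR}.

\vskip.2cm
\bpr
Assume $S\neq\emptyset$ and list its members as $x^1,\dots,x^N$ in increasing lexicographic order.
Among the sets $G\subseteq S$ with $\sum G=\sum H$, take the one that minimizes
$\sum\{2^j:x^j\in G\}$. Put $\sigma_j:=1$ if $x^j\in G$ and $\sigma_j:=-1$ otherwise.
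If $\sum_{j\in J}\sigma_jx^j=0$, then the symmetric difference of $G$ and $\{x^j:j\in J\}$ has the
same degree sequence as $G$. Since $2^l>\sum_{j<l}2^j$, minimality gives
\begin{equation}\tag{A}
\sigma_{\max J}=-1\quad\mbox{for every nonempty }J\subseteq[N]\mbox{ with }
\sum_{j\in J}\sigma_jx^j=0\ .
\end{equation}
Let $t$ be the least positive integer with $e^{t/3}\geq3(4t+1)^n$, so that $t\geq2$ and
$t=O(n\log n)$, and let $\eps:=1/(4kt)$. Fix any probability vector $\mu\in\R_+^N$.
For $\theta\in\R^n$ and $0\leq l\leq N$ define
$$f_l(\theta)\ :=\ \sum_{j\leq l}\mu_j\sigma_je^{\ii\theta x^j}\ ,\qquad f\ :=\ f_N\ .$$
These functions have period $2\pi$ in each coordinate. Integrals below are averages over
$[-\pi,\pi]^n$.

\vskip.2cm
The main step is to show that $|f(\theta)|>\eps$ for some $\theta$. Suppose instead that
$|f|\leq\eps$ everywhere.

We can then bound the partial sums $f_l$ as well. Consider a subcube
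$\{x:x_i=a_i\mbox{ for }i\in I\}$, where $a\in\{0,1\}^n$. Its indicator is
$\E\,e^{\ii\omega(x-a)}$, where $\omega$ is uniform among the vectors in $[-\pi,\pi]^n$ supported
on $I$. So the terms of $f(\theta)$ with $x^j$ in this subcube add up to
$\E\,e^{-\ii\omega a}f(\theta+\omega)$, which has absolute value at most $\eps$. For $l<N$, the
vectors of $\{0,1\}^n$ that precede $x^{l+1}$ form a disjoint union of at most $k$ subcubes,
according to the first coordinate in which they differ from $x^{l+1}$, since $x^{l+1}$ must have a
one there. Hence $|f_l|\leq k\eps$ for all $l$. Moreover, the $x^j$ are distinct, so Parseval's
identity gives $\sum_j\mu_j^2=\int|f|^2\leq\eps^2$. Putting $p_j:=t\mu_j$, we obtain
\begin{equation}\tag{B}
\sum_jp_j=t\ ,\qquad \sum_jp_j^2\leq\frac1{16}\ ,\qquad
t\,|f_l(\theta)|\leq\frac14\quad\mbox{for all }l\mbox{ and }\theta\ .
\end{equation}

In particular $p_j\leq1/4$. Let $J\subseteq[N]$ be a random set that contains each $j$
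independently with probability $p_j$, and put
$$X_l\ :=\ \sum_{j\in J,\ j\leq l}\sigma_jx^j\ ,\qquad q_l\ :=\ \Pr[X_l=0]\ .$$
The characteristic function of $X_l$ is $\Phi_l(\theta)=\prod_{j\leq l}(1+z_j)$, where
$z_j:=p_j(e^{\ii\sigma_j\theta x^j}-1)$. We have $|z_j|\leq2p_j\leq1/2$, and therefore
$|\log(1+z_j)-z_j|\leq|z_j|^2\leq4p_j^2$. Since the sine is odd,
$\sum_{j\leq l}{\rm Im}\,z_j=t\,{\rm Im}\,f_l(\theta)$. So (B) shows that the argument of
$\Phi_l(\theta)$ has absolute value at most $1/4+1/4=1/2$. As $\cos(1/2)\geq7/8$, Fourier
inversion gives, for all $l$ and all $v\in\Z^n$,
\begin{equation}\tag{C}
\Pr[X_l=v]\ \leq\ \int|\Phi_l|\ \leq\ \frac87\int{\rm Re}\,\Phi_l\ =\ \frac87\,q_l\ .
\end{equation}
Now $q_0=1$, and conditioning on whether $l\in J$ gives
$$q_l\ =\ (1-p_l)\,q_{l-1}+p_l\Pr[X_{l-1}=-\sigma_lx^l]\ .$$
If $\sigma_l=1$, then the last probability is zero by (A), and $q_l=(1-p_l)q_{l-1}$.
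If $\sigma_l=-1$, then $q_l\leq(1+p_l/7)q_{l-1}$ by (C). In both cases
$q_l\leq\exp(-p_l(3+4\sigma_l)/7)\,q_{l-1}$. Multiplying these inequalities, and using (B) and
$t\geq2$, we get
$$q_N\ \leq\ \exp\Big(-\frac37t-\frac47tf(0)\Big)\ \leq\ \exp\Big(-\frac37t+\frac17\Big)
\ \leq\ e^{-t/3}\ .$$
On the other hand $\E|J|=t$, so with probability at least $1/2$ we have $|J|\leq2t$ and hence
$X_N\in[-2t,2t]^n$. Thus $X_N$ takes some value with probability at least $\frac12(4t+1)^{-n}$,
and (C) gives $q_N\geq\frac7{16}(4t+1)^{-n}>e^{-t/3}$. This contradiction shows that
$|f(\theta)|>\eps$ for some $\theta\in[-\pi,\pi]^n$.

\vskip.2cm
Next we turn this $\theta$ into a linear inequality. Put $R:=8k^2t$ and $B:=4kR$, and let
$w\in\Z^n$ be obtained from $R\theta$ by rounding towards zero. Then $\|w\|_\infty\leq4R$, and
every $x\in S$ has $|wx|\leq B$ and $|\theta x-wx/R|\leq k/R=\eps/2$. Hence $|f(w/R)|>\eps/2$.
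Write $[wx\geq b]$ for the indicator of the inequality. For $x\in S$ we have the telescoping sum
$$e^{\ii wx/R}\ =\ e^{-\ii B/R}\,[wx\geq-B]\ +\
\sum_{b=1-B}^{B}\big(e^{\ii b/R}-e^{\ii(b-1)/R}\big)\,[wx\geq b]\ ,$$
in which the absolute values of the coefficients add up to at most $1+2B/R\leq9k$. Consequently
some integer $b\in[-B,B]$ satisfies
$$\Big|\sum_j\mu_j\sigma_j\,[wx^j\geq b]\Big|\ >\ \frac{\eps}{18k}\ =\ \frac1{72k^2t}\ =:\ \delta\ .$$
Let $T$ be the finite family of all functions $\tau_{w,b}(x):=2[wx\geq b]-1$ with integral $w,b$
such that $\|w\|_\infty\leq4R$ and $-B\leq b\leq B+1$. It does not depend on $\mu$. Since
$[wx\geq b]$ is the average of $\tau_{w,b}$ and $\tau_{0,0}$, and $-\tau_{w,b}=\tau_{-w,1-b}$,
some $\tau\in T$ has $\sum_j\mu_j\sigma_j\tau(x^j)>\delta$.

\vskip.2cm
This holds for every $\mu$. By the minimax theorem there is therefore a distribution on $T$ with
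$\E\,\sigma_j\tau(x^j)\geq\delta$ for all $j$. Draw $\tau_1,\dots,\tau_m$ independently from it.
For each $j$, Hoeffding's inequality shows that $\sigma_j\sum_i\tau_i(x^j)\leq0$ with probability
at most $e^{-m\delta^2/2}$. So for $m:=\lfloor2\delta^{-2}\ln N\rfloor+1$ some outcome has
$\sigma_j\sum_i\tau_i(x^j)>0$ for all $j$, and then $G$ is the majority of the corresponding
inequalities. As $N\leq(n+1)^k$, we have $m=O(k^5n^2\log^3n)$.
\epr

\vskip.2cm
With polynomially bounded coefficients, polynomially many inequalities are also necessary.
Indeed, let $S=\{0,1\}^n$ and use only edges that meet $\{1,\dots,\lfloor n/2\rfloor\}$ in exactly
one vertex. The degrees of these vertices can be chosen freely between $0$ and
$2^{\lceil n/2\rceil}$, so there are $2^{\Omega(n^2)}$ degree sequences. There are only
$2^{O(mn\log n)}$ lists of at most $m$ such inequalities, so $m=\Omega(n/\log n)$ is needed.

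Let $Q^n:=\{1\}\times\{0,1\}^n$. The sum of a subset of $Q^n$ records its cardinality together with
its degrees, and these numbers are the {\em Chow parameters} of the corresponding Boolean function.
Taking $S=Q^n$ in Theorem 1 shows that every Boolean function has exactly the same Chow parameters
as some depth-two threshold circuit of polynomial size and weights. Chow \cite[1961]{Cho} proved
that a threshold function is determined by its Chow parameters among all Boolean functions.
In the converse direction we obtain that every function so determined has such a circuit.

We now come to the complexity. All reductions are polynomial time many-one reductions.

\vskip.2cm
\noindent{\bf Theorem 2:}
Deciding, for given $k$ and $d\in\Z_+^n$, whether some $k$-hypergraph realizes $d$ is
$\NPPP$-complete. So is deciding whether some hypergraph with edges of arbitrary sizes realizes
$d$. Both problems remain hard when $d$ is promised to be the midpoint of two degree sequences.

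\vskip.2cm
\bpr
For membership, take $S=\nk$ or $S=\{0,1\}^n$, guess a list of inequalities within the bounds of
Theorem 1, and let $G\subseteq S$ be their majority. Whether $x\in G$ can be tested in polynomial
time, so $n$ counting queries yield $\sum G$. Accept if $\sum G=d$. By Theorem 1, some guess is
accepted exactly when $d$ is a degree sequence.

Hardness is proved along a chain of six problems, the last two of which are those of the theorem.
Call an integral linear form {\em local} on $Q^n$ if it involves at most four coordinates besides
the leading one, and its values on $Q^n$ lie in $[-4,3]$. We write $\one$ for a vector of ones of
the appropriate length.

\vskip.2cm
\noindent
(1) For a Boolean circuit $\phi(y,z)$ on $\{0,1\}^r\times\{0,1\}^s$, where $r,s\geq1$, and an
integer $2\leq M\leq2^s$, is there a $y$ such that $\phi(y,z)=1$ for at least $M$ vectors $z$ ?

\vskip.1cm
\noindent
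(2) For a circuit $C:\{0,1\}^p\to\{0,1\}^q$, an integer $K$, and $b\in\Z^q$, is there
$F\subseteq\{0,1\}^p$ with $|F|=K$ and $\sum_{u\in F}C(u)=b$ ?

\vskip.1cm
\noindent
(3) For local forms $\lambda_1,\dots,\lambda_\ell$ on $Q^n$ and $c\in\Z^{1+n}$, is $c$ the sum of a
subset of the set $\{x\in Q^n:\lambda_j(x)\in\{0,1\}\mbox{ for all }j\}$ of {\em admissible} points?

\vskip.1cm
\noindent
(4) For $d\in\Z^{1+n}$, is $d$ the sum of a subset of $Q^n$ ?

\vskip.1cm
\noindent
(5) For $k\geq1$ and $d\in\Z^n$, is $d$ the sum of a subset of $\nk$ ?

\vskip.1cm
\noindent
(6) For $d\in\Z^n$, is $d$ the sum of a subset of $\{0,1\}^n$ ?

\vskip.2cm
With $\phi$ a formula and $M=2^{s-1}+1$, problem (1) is {\sc E-Majsat}, which is $\NPPP$-complete
by Littman, Goldsmith, and Mundhenk \cite[1998]{LGM}.

\vskip.2cm
To pass from (1) to (2) we force exponentially many elements to agree on $y$ by repeated doubling,
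a device also used by Rohwedder and W\c{e}grzycki \cite[2024]{RW}. Let
$$(K_0,K_1,K_2,K_3,\dots,K_{s+1},K_{s+2})\ :=\ (1,1,2,4,\dots,2^s,M)\ .$$
For $1\leq j\leq s+2$ choose $L_j\subseteq\{0,\dots,j-1\}$ with $K_j=\sum_{l\in L_j}K_l$.
For $j\leq s+1$ the whole set will do, and for $j=s+2$ we use the binary expansion of $M$.
An {\em item of level $j$} is a triple $(j,y,z)$, where $0\leq j\leq s+2$, subject to $\phi(y,z)=1$
if $j=s+2$. Encode the items by binary strings of a common length $p$. For $F\subseteq\{0,1\}^p$,
let $F_j$ be the set of items of level $j$ in $F$, and let $F_j^{i,0}$ and $F_j^{i,1}$ consist of
those with $y_i=0$ and with $y_i=1$. We require $|F|=K:=\sum_jK_j$, together with
$$|F_j|=K_j\quad(0\leq j\leq s+2)\ ,\qquad
|F_j^{i,0}|+\sum_{l\in L_j}|F_l^{i,1}|=K_j\quad(1\leq j\leq s+2,\ i\in[r])\ .$$
The levels are disjoint, so each left-hand side counts the members of $F$ with a property that a
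small circuit can test. These circuits are the outputs of $C$, and the right-hand sides form $b$.

Let $F$ be a solution, and let $(0,y^*,z^*)$ be its only item of level $0$. The equations give
$|F_j^{i,1}|=\sum_{l\in L_j}|F_l^{i,1}|$, so $|F_j^{i,1}|=K_jy^*_i$ by induction on $j$. Thus all
items of $F$ have $y=y^*$, and $F_{s+2}$ supplies $M$ distinct vectors $z$ with $\phi(y^*,z)=1$.
Conversely, if $y^*$ solves (1), then each level $j$ has at least $K_j$ items with $y=y^*$, and
taking $K_j$ of them for each $j$ solves (2).

\vskip.2cm
To pass from (2) to (3) we record the whole computation of $C$ on each $u$. The number of times
that a gate takes the value $1$ over a solution $F$ is not known in advance, so we balance each
computation by its complement, using the symmetry familiar from not-all-equal satisfiability.
We may assume that $C$ consists of NAND gates. Its {\em nodes} are its inputs and gates, and $v(u)$
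denotes the vector of values of all nodes on input $u$. Besides the leading coordinate, take a
coordinate $x_*$, a coordinate $x_a$ for each node $a$, and coordinates $x'_1,\dots,x'_q$.
For each gate $g$ with inputs $a,a'$, and for each $i\in[q]$ with output node $o(i)$, take the forms
$$x_a+x_{a'}+x_*+2x_g-2\qquad\mbox{and}\qquad x_{o(i)}-x_*-2x'_i+1\ ,$$
where constants stand for multiples of the leading coordinate. These forms are local.

If $x_*=0$, then the first form is in $\{0,1\}$ exactly when $x_g$ is the NAND of $x_a$ and
$x_{a'}$, and the second exactly when $x'_i=x_{o(i)}$. Complementing $x_*$ and all node coordinates
changes the value $\lambda$ of the first form to $1-\lambda$. If $x_*=1$, then the second form is
in $\{0,1\}$ exactly when $x'_i=0$. So the admissible points are precisely
$$\big(1,\,0,\,v(u),\,C(u)\big)\qquad\mbox{and}\qquad\big(1,\,1,\,\one-v(u),\,0\big)\ ,
\qquad u\in\{0,1\}^p\ ,$$
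and they are all distinct. Put $c:=(2K,K,K\one,b)$. If $F$ solves (2), then the points of both
kinds with $u\in F$ have sum $c$. Conversely, a set of admissible points with sum $c$ has exactly
$K$ points of the first kind, and their inputs $u$ form a solution of (2).

\vskip.2cm
The other three reductions use the following observation from \cite{DLMO,DLMO2}. Let $U$ be a
finite set of vectors, let $w$ be a linear form, and let $U_0$ and $U_+$ be the parts of $U$ on
which $w$ is zero and positive. Then, for every vector $c'$ with $w(c')=0$,
\begin{equation}\tag{D}
c'\mbox{ is a subset sum of }U_0\quad\Longleftrightarrow\quad
c'+\sum U_+\mbox{ is a subset sum of }U\ .
\end{equation}
For one direction, add $U_+$ to the subset. For the other, a set $H\subseteq U$ with sum
$c'+\sum U_+$ attains the largest possible value of $w(\sum H)$, so
$U_+\subseteq H\subseteq U_+\cup U_0$, and $H\cap U_0$ has sum $c'$.

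Our sets $U$ are exponentially large, and computing $\sum U_+$ is \#P-hard for general $w$, so the
forms have to be chosen with care. If $\rho_1,\dots,\rho_\ell$ are linear forms whose values on $U$
are integers in $[-7,7]$, then at each point of $U$ the form $w:=\sum_j8^{-j}\rho_j$ has the sign
of the first nonzero $\rho_j$. In that case $U_0$ is the common zero set of the $\rho_j$ in $U$, and
$U_+$ is the disjoint union of the sets
$$E_j\ :=\ \{x\in U:\rho_1(x)=\dots=\rho_{j-1}(x)=0<\rho_j(x)\}\ .$$

\vskip.2cm
To pass from (3) to (4), add three coordinates $\alpha_j,\beta_j,\gamma_j$ for each form
$\lambda_j$, and put
$$U\ :=\ Q^{n+3\ell}\ ,\qquad \rho_j\ :=\ \lambda_j(x)-(\alpha_j+2\beta_j-4\gamma_j)\ .$$
The expression in parentheses maps $\{0,1\}^3$ bijectively onto $\{-4,\dots,3\}$. So
$|\rho_j|\leq7$ on $U$, and every $x\in Q^n$ has exactly one extension in $U_0$. Moreover, $x$ is
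admissible exactly when all $\beta_j$ and $\gamma_j$ vanish in its extension, and then
$\alpha_j=\lambda_j(x)$. Extend $c$ to $c'$ by the entries $\alpha_j:=\lambda_j(c)$ and
$\beta_j:=\gamma_j:=0$. Then all $\rho_j(c')$ are zero. A subset of $U_0$ with sum $c'$ consists of
extensions of admissible points, and by linearity the extensions of any solution of (3) have sum
$c'$. By (D), the instance $d:=c'+\sum U_+$ of (4) is therefore equivalent to the given instance.

It remains to compute each $\sum E_j$. The points of $U$ with $\rho_1=\dots=\rho_{j-1}=0$ are
obtained by choosing freely the $n$ bits of $x$ and the triples $(\alpha_l,\beta_l,\gamma_l)$ with
$l\geq j$. Every coordinate of such a point is a function of at most four free bits, and $\rho_j$
is a function of at most seven. So each entry of $\sum E_j$ is found by enumerating the values of at
most eleven bits and multiplying by a power of two. Hence $d$ is computable in polynomial time.

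\vskip.2cm
To pass from (4) to (5), write the given vector as $(K,c)$ with $c\in\Z^n$. Let
$U:=\{0,1\}^{2n}_n$, with points written as pairs $(x,x')$, and for $j\in[n]$ put
$$\rho_j\ :=\ x_j+x'_j-\frac1n(\one x+\one x')\ ,\qquad c'\ :=\ (c,\,K\one-c)\ .$$
Then $\rho_j(c')=0$, and $\rho_j=x_j+x'_j-1$ on $U$. So $U_0=\{(x,\one-x):x\in\{0,1\}^n\}$, and
$c'$ is a subset sum of $U_0$ exactly when $(K,c)$ is a subset sum of $Q^n$. By (D) we obtain the
equivalent instance $d:=c'+\sum U_+$ of (5), with $2n$ vertices and $k=n$. A point of $E_j$ has a
single one in each of the first $j-1$ pairs $(x_i,x'_i)$, two ones in pair $j$, and $n-j-1$ ones
in the remaining $2n-2j$ coordinates. Thus $E_n=\emptyset$, and for $j<n$ we have
$|E_j|=2^{j-1}\binom{2n-2j}{n-j-1}$. In these three groups of coordinates the entries of $\sum E_j$
equal $|E_j|$ times $\frac12$, $1$, and $\frac{n-j-1}{2n-2j}$, respectively. So $d$ is computable in
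polynomial time. Note that $k$ divides $\one d$.

\vskip.2cm
To pass from (5) to (6) we argue as is done for $k=3$ in \cite{BEP}. Let $U:=\{0,1\}^{1+n}$,
$w(x_0,x):=\one x-kx_0$, and $c':=(\one d/k,\,d)$. Then $w(c')=0$, and $U_0$ consists of
$\{1\}\times\nk$ and the zero vector. So (D) gives the equivalent instance $c'+\sum U_+$ of (6).
Whether $(x_0,x)$ lies in $U_+$ depends only on $x_0$ and $\one x$, so each entry of $\sum U_+$ is a
sum of $O(n)$ binomial coefficients.

\vskip.2cm
Finally, we arrange that the promise holds. Each of (2)--(6) asks for weights in $\{0,1\}$ that
satisfy linear equations. Call weights in $\{0,\frac12,1\}$ that satisfy them a {\em half-solution}.
Before starting the reductions, add one variable to $y$, and when it equals $1$ let $\phi$ test
whether the number with binary digits $z$ is less than $M-1$. This does not change the answer to
(1), and now there are two vectors $y'\neq y''$ with exactly $M-1\geq M/2$ satisfying vectors $z$
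each. On each level $j$ we can then use weights in $\{0,\frac12,1\}$ to give total weight $K_j/2$
to the items with $y=y'$, and total weight $K_j/2$ to those with $y=y''$. The items of level $j$
with $y_i=1$ receive weight $K_j(y'_i+y''_i)/2$, so this is a half-solution of (2).

Each later reduction carries a solution forward by copying the weight of a point to its one or two
images, and giving weight $1$ to $U_+$ where (D) is used. By linearity, the same rule carries
half-solutions to half-solutions. So our instances of (5) and (6) have half-solutions. In either
case $d$ is the midpoint of the degree sequences of the hypergraph of edges of weight $1$ and the
hypergraph of edges of positive weight. In particular, $d$ is nonnegative.
\epr

\vskip.2cm
The proof shows that problem (4), recognizing the Chow parameters of Boolean functions, is
$\NPPP$-complete as well. Also, the test $\sum G=d$ in the membership argument can be replaced by
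any polynomial time test. So the decision version of optimizing any polynomial time computable
function over degree sequences, the general problem of \cite{DLMO}, reduces to recognizing a
single degree sequence.

We close with integer programs. Consider a system
$$\sum_jx_jA^j\ =\ b\ ,\qquad 0\leq x_j\leq u_j\ ,\qquad x_j\in\Z\ ,\qquad j\in\{0,1\}^p\ ,$$
presented by $b\in\Z^q$ and a circuit that maps $j$ to the binary encodings of the column
$A^j\in\Z^q$ and the bound $u_j\in\Z_+$. Without the upper bounds, a feasible system has a solution
of polynomial support by \cite{ES}, and feasibility is in NP. With them, every solution may have
exponential support, but a short description still exists.

\vskip.2cm
\noindent{\bf Corollary:}
Every feasible system of this form has a solution for which the map $j\mapsto x_j$ is computed by a
circuit of size polynomial in the size of the presentation. Deciding feasibility is
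$\NPPP$-complete.

\vskip.2cm
\bpr
Suppose the bounds are encoded with $\ell$ bits, and for $i\in[\ell]$ put
$$u_{j,i}\ :=\ \min\{u_j,2^i-1\}-\min\{u_j,2^{i-1}-1\}\ .$$
For fixed $j$ these numbers are the first few powers of two, then a remainder not exceeding the
next power, and then zeros. So their subset sums are exactly $0,1,\dots,u_j$. Let $v(j,i)$ be the
binary vector that lists, in fields of fixed lengths, $j$, $i$, and the digits of the positive and
negative parts of the entries of $u_{j,i}A^j$. These vectors are distinct and have polynomial
length, and membership in the set $S$ of all of them can be tested in polynomial time. Weighting the
digits by signed powers of two defines a linear map $L$ with $Lv(j,i)=u_{j,i}A^j$.

The system is feasible exactly when $L\sum H=b$ for some $H\subseteq S$. Given such an $H$, take the
majority $G$ from Theorem 1. Then $x_j:=\sum_{i:\,v(j,i)\in G}u_{j,i}$ is a solution, and it is
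computed by a circuit of polynomial size. Guessing the inequalities, finding $\sum G$ by counting
queries, and checking $L\sum G=b$ shows membership in $\NPPP$. Hardness follows from Theorem 2,
since problem (6) is the case $A^j=j$ and $u_j=1$.
\epr

\end{document}
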